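\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\cof}{\operatorname{cof}}

\title{Cosmological Singularities from Perturbations\\ of $\mathbb{R}\times\mathbb{S}^3$ without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We perturb the static string background $\mathbb{R}_t\times\mathbb{S}^3_k$, at large $k$, by a small amount $\epsilon$. Chu and Kutasov found big-bang and big-crunch singularities when a single mode, the non-abelian Thirring coupling, is excited. We prove that singularities form in the full nonlinear $3+1$ dimensional equations for the metric, $B$-field and dilaton, with all spherical harmonics present. The outcome is controlled by a $3\times3$ matrix $v$, the initial velocity of the current-current couplings. For almost every $v$, all timelike geodesics of the Einstein metric are incomplete in at least one direction of time. For an explicit set containing more than $82\%$ of the directions of $v$, they are incomplete in both. The time to the singularity grows like $\epsilon^{-1/3}$, with a coefficient that we determine. As $\epsilon\to0$, the collapse converges to a single $SO(3)$ invariant solution, independent of the perturbation.
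\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Singularities found in a symmetric ansatz need not survive when the symmetry is removed. In this paper we study this issue for a class of string cosmologies described by Chu and Kutasov~\cite{CK}. They are deformations of the static background
\begin{equation}\label{bg}
\mathbb{R}_t\times\mathbb{S}^3_k\times\mathcal{M}_k\ ,
\end{equation}
where the sphere is the $SU(2)_k$ WZW model, and $\mathcal{M}_k$ supplies the rest of the critical central charge. As in~\cite{CK}, we take $k$ large and leave $\mathcal M_k$ unexcited. In units $k\alpha'=1$, the string frame metric $G$, the three-form $H$ and the dilaton $\varphi$ are governed by
\begin{equation}\label{action}
S=\int d^4x\sqrt{-G}\,e^{-2\varphi}\left(R+4(\nabla\varphi)^2-\tfrac1{12}H^2-4\right).
\end{equation}

The main result of~\cite{CK} concerns one mode, the coupling $\tilde\phi(t)$ of the operator $\sum_aJ^a\bar J^a$. Analytic and numerical arguments show that a small velocity for this mode leads to a universe of finite lifetime. The radius of the sphere, studied separately in~\cite{BOP,CK}, does not collapse. The other current-current couplings, their interaction with the radius, and the higher spherical harmonics were left in~\cite{CK} as open problems.

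We include all of these modes at once. A perturbation of size $\epsilon$ gives the nine couplings of $J^a\bar J^{\bar b}$ an initial velocity $\epsilon v$, where $v$ is a real $3\times3$ matrix. Let $T(v)\in(0,\infty]$ be the blow-up time of the matrix equation
\begin{equation}\label{ode}
\frac{d^2Y}{ds^2}=-8\cof Y\ ,\qquad Y(0)=0\ ,\qquad \frac{dY}{ds}(0)=v\ ,
\end{equation}
where $\cof Y=\partial\det Y/\partial Y$. We will prove the following; the precise formulation is in section~\ref{sec:inh}.
\begin{enumerate}
\item If $T(v)<\infty$ and $\epsilon$ is small, the spacetime has a big crunch. In the Einstein metric $G_E=e^{-2\varphi}G$, the longest proper time available after the initial slice is $(T(v)+o(1))\,\epsilon^{-1/3}$. If $T(-v)<\infty$, there is a big bang in the same sense.
\item As $\epsilon\to0$, the collapse converges, up to a rotation and a time translation, to one particular solution with a time-dependent Thirring coupling.
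\item Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $v$, and assume $\sigma_2>0$. Then at least one of $T(\pm v)$ is finite. Both are finite near the Thirring direction, and whenever
\begin{equation}\label{cone}
\sigma_3^2\le\tfrac25\,\sigma_2^2\ .
\end{equation}
This region covers more than $82\%$ of the unit sphere in the space of matrices.
\end{enumerate}
These are statements about the two-derivative theory \eqref{action}, and a singularity means geodesic incompleteness, as in Hawking's theorem. We do not prove that the curvature diverges. We also do not prove that \emph{both} singularities occur for almost every $v$, but we show that this would follow from a property of \eqref{ode} alone.

Several ingredients are known. The current-current couplings form a consistent truncation of \eqref{action}~\cite{CLP,BPS}, and backgrounds with a dynamical Thirring coupling were constructed in~\cite{ASS}. Expanding fluctuations in a generalized frame is familiar from double field theory and Kaluza--Klein spectrometry~\cite{BHL,MS}. A slow amplitude equation similar in spirit to \eqref{ode} was derived for a zero mode of a black hole in~\cite{ZLW}. Here we control all the modes outside the truncation, for a time that diverges as $\epsilon\to0$, until the deformation is of order one.

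The existing singularity theorems for dilaton gravity~\cite{Woolgar,GW} and for scalars that violate the strong energy condition~\cite{FG,BFK} do not give these results. They assume some control of the scalar to the future of a slice, such as an upper bound, while in the solutions of~\cite{CK} the dilaton diverges. We will derive a criterion that involves the data on one slice only.

In section~\ref{sec:eft} we write the field equations as wave equations with no explicit dependence on the position on the sphere. Section~\ref{sec:zero} treats their zero modes, and section~\ref{sec:inh} proves the first two statements above. The third is proved in appendix~\ref{app:ode}.

\section{The spacetime EFT for general deformations}\label{sec:eft}

The equations of motion of \eqref{action} are $\beta^G=\beta^B=0$ and $\cR=4$, where
\begin{equation}\label{eom}
\begin{gathered}
\beta^G_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\varphi-\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}\ ,\qquad
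\beta^B_{\mu\nu}=\tfrac12e^{2\varphi}\nabla^\alpha(e^{-2\varphi}H_{\alpha\mu\nu})\ ,\\
\cR=R+4\nabla^2\varphi-4(\nabla\varphi)^2-\tfrac1{12}H^2\ .
\end{gathered}
\end{equation}
Let $g_0$ be the unit round metric on $\mathbb S^3=SU(2)$, with Laplacian $\Delta$. Let $D_i$ and $D_{\bar i}$ be left- and right-invariant orthonormal frames that agree at the identity, with $[D_i,D_j]=2\varepsilon_{ijk}D_k$. The static solution is $G_0=-dt^2+g_0$, $H_0(D_i,D_j,D_k)=-2\varepsilon_{ijk}$, $\varphi=0$. We write $H=H_0+dB$.

We set $D_0=D_{\bar0}=\partial_t$, and use the indices $a=(0,i)$, $\bar a=(\bar0,\bar i)$, $A=(a,\bar a)$ and $I=(i,\bar i)$. Sums of vectors and one-forms carry the pairing and bracket
\begin{equation}
\begin{aligned}
\langle V+\xi,V'+\xi'\rangle&=\tfrac12\big(\xi(V')+\xi'(V)\big)\ ,\\
[V+\xi,V'+\xi']&=[V,V']+L_V\xi'-i_{V'}d\xi+H_0(V,V',\cdot)\ .
\end{aligned}
\end{equation}
The sections $E_a=D_a+G_0D_a$ and $E_{\bar a}=D_{\bar a}-G_0D_{\bar a}$ form a global frame. Their pairing is $\eta_{AB}=\mathrm{diag}(-,+,+,+;+,-,-,-)$, which we use to raise and lower indices. Their brackets $F_{ABC}=\langle[E_A,E_B],E_C\rangle$ are constant, with non-zero components $F_{ijk}=F_{\bar i\bar j\bar k}=2\varepsilon_{ijk}$.

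We parametrize the fields by seventeen functions $w=(u,f)$, through
\begin{equation}\label{param}
\cE_A=U_A{}^BE_B\ ,\qquad U=e^u\ ,\qquad e^{-2\varphi}\sqrt{-G}=e^{-2f}\sqrt{g_0}\ .
\end{equation}
Here $u_{a\bar b}=-u_{\bar ba}$ and $u_{ab}=u_{\bar a\bar b}=0$, and $G+B$ is the tensor whose graph is spanned by the $\cE_a$. This covers all fields near the static ones. The vector part of $\cE_A$ is $\cD_A=U_A{}^BD_B$, and both $\cD_a$ and $\cD_{\bar a}$ are orthonormal frames of $G$. We split $u$ into
\begin{equation}
X_{ij}=u_i{}^{\bar j}\ ,\qquad n=u_0{}^{\bar0}\ ,\qquad \cA=(u_i{}^{\bar0},u_{\bar j}{}^0)\ .
\end{equation}
To first order, $X_{ij}=-\frac12\delta(G+B)(D_i,D_{\bar j})$. Thus a constant $X$ is a current-current deformation.

Define $\Omega_{ABC}=(\cD_AU_B{}^D)U_{CD}$, which is antisymmetric in $B,C$. The brackets of the $\cE_A$, and their divergences with respect to the measure in \eqref{param}, are
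\begin{equation}\label{flux}
\begin{aligned}
\cF_{ABC}&=U_A{}^{A'}U_B{}^{B'}U_C{}^{C'}F_{A'B'C'}+\Omega_{ABC}+\Omega_{BCA}+\Omega_{CAB}\ ,\\
\cF_A&=\Omega_{BA}{}^B-2\cD_Af\ .
\end{aligned}
\end{equation}
We use the following form of \eqref{eom}, from sections 3 and 4 of~\cite{SV}.\footnote{Our pairing is half of the one in~\cite{SV}, and our $\cR$ has the opposite sign. The sign in front of $\beta^B$ will play no role.} With $\cR_{a\bar b}=(\beta^G\pm\beta^B)(\cD_a,\cD_{\bar b})$,
\begin{equation}\label{SV}
\begin{aligned}
\cR_{a\bar b}&=(\cD^c+\cF^c)\cF_{\bar bac}-\cD_{\bar b}\cF_a-\cF_{c\bar b}{}^{\bar d}\cF_{\bar da}{}^c\ ,\\
\cR&=-2\cD^a\cF_a-\cF^a\cF_a+\tfrac16\cF_{abc}\cF^{abc}+\tfrac12\cF_{ab\bar c}\cF^{ab\bar c}\ .
\end{aligned}
\end{equation}

We fix the gauge by DeTurck's method~\cite{DeTurck}. Let $\zeta=\zeta^A\cE_A$, with
\begin{equation}\label{zeta}
\zeta_a=\Omega_{\bar ca}{}^{\bar c}-\cD_af\ ,\qquad \zeta_{\bar b}=-\Omega_{c\bar b}{}^c+\cD_{\bar b}f\ ,
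\end{equation}
and add to the field equations the gauge transformation generated by $\zeta$:
\begin{equation}\label{red}
\cR_{a\bar b}-\cD_a\zeta_{\bar b}+\cD_{\bar b}\zeta_a+\zeta^C\cF_{Ca\bar b}=0\ ,\qquad
\cR-4+(\cD_A+\cF_A)\zeta^A=0\ .
\end{equation}

To find the principal part of \eqref{red}, write $\simeq$ for equality up to terms with no second derivatives. Then $\cD_A\Omega_{BCD}\simeq\cD_B\Omega_{ACD}$ and $\cD^A\cD_Af\simeq0$. Substituting \eqref{flux} into \eqref{SV} gives
\begin{equation}\label{principal}
\begin{gathered}
\cR_{a\bar b}\simeq-\cD^c\Omega_{ca\bar b}+\cD_a\zeta_{\bar b}-\cD_{\bar b}\zeta_a\ ,\\
\cR-4\simeq2\cD^c\cD_cf-2\cD^a\zeta_a\ ,\qquad \cD^{\bar a}\zeta_{\bar a}\simeq\cD^a\zeta_a\ .
\end{gathered}
\end{equation}
The derivatives of $\zeta$ cancel in \eqref{red}. Furthermore, $\Omega_{ca\bar b}$ is the result of acting on $\cD_cu$ with $\sinh(\mathrm{ad}_u)/\mathrm{ad}_u$. This operator is invertible near any $u$ with $\cA=0$, since $u_A{}^B$ is then a symmetric matrix and $\mathrm{ad}_u$ has real spectrum. So \eqref{red} is a system of wave equations, with principal part $\cD^c\cD_cw$.

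At linear order in $w$, the relations \eqref{principal} are exact. Indeed, $\cF_{abc}$ has no linear term, $[D_a,D_{\bar b}]=0$, and $D^AD_A=0$. The only linear terms that were dropped are
\begin{equation}
F_{eac}D^cu_{\bar b}{}^e+[D^c,D_a]u_{c\bar b}=-F_{eac}D^cu^e{}_{\bar b}+F_{cae}D^eu^c{}_{\bar b}=0\ .
\end{equation}
Hence each linearized component of $w$ obeys the massless scalar wave equation. Since the $F_{ABC}$ are constants, solving \eqref{red} for $\ddot w$ gives
\begin{equation}\label{wave}
\ddot w-\Delta w=a^{IJ}(u)D_ID_Jw+a^I(u)D_I\dot w+N(u,\dot w,D_Iw)\ .
\end{equation}
The scalar coefficients $a^{IJ}$, $a^I$ vanish at $u=0$, and $N$ vanishes to second order at the origin. All of them are smooth, and none depends explicitly on the point of spacetime.

We specify initial data in the gauge $G_{tt}=-1$, $G_{ti}=B_{ti}=0$ at $t=0$. They consist of
\begin{equation}
q=(g-g_0,\,b,\,\varphi;\ \dot g,\,\dot b,\,\dot\varphi)\ ,
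\end{equation}
where $g$ and $b$ are the spatial parts of $G$ and $B$. They are smooth, and obey the constraints $\beta^G_{t\mu}-\frac12(\cR-4)G_{t\mu}=\beta^B_{ti}=0$. We denote their norm in the Sobolev space $H^5\times H^4$ by $\|q\|$.

In appendix~\ref{app:gauge} we show that small $q$ determine data of size $O(\|q\|)$ for \eqref{wave}, whose evolution solves \eqref{eom}. Along this evolution $\zeta$ is an exact one-form. In particular, denoting the average over the round sphere by a subscript,
\begin{equation}\label{gauge}
\langle\zeta,E_I\rangle_\av=0\ ,\qquad \langle\zeta,E_{\bar0}-E_0\rangle=0\ .
\end{equation}

\section{Time-dependent zero modes}\label{sec:zero}

In this section $w$ depends only on $t$, and $\cA=0$. Then $\cD_0=\cD_{\bar0}=e^n\partial_t$. A prime denotes the derivative with respect to the proper time, $d\tau=e^{-n}dt$. The $0+1$ dimensional dilaton is $\Phi=f-n/2$, and $\cF_0=-2\Phi'$, $\cF_i=0$. Equation \eqref{SV} gives
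\begin{equation}\label{R0}
\cR-4=-4\Phi''+4\Phi'^2+K-W\ ,\qquad \cR_{0\bar0}=2\Phi''-K\ .
\end{equation}
Here $K=\sum(\Omega_{0i\bar j})^2$ is the squared velocity in the coset $O(3,3)/O(3)\times O(3)$, on which $X$ is a normal coordinate. The contributions of $\Omega_{0ij}$ cancel between the last two terms of $\cR$.

The potential $W(X)$ comes from the spatial fluxes, and is invariant under $SO(3)\times SO(3)$. For $X=\mathrm{diag}(x_1,x_2,x_3)$, with $c_i=\cosh x_i$ and $s_i=\sinh x_i$, one has $\cF_{123}=2(c_1c_2c_3+s_1s_2s_3)$, $\cF_{12\bar3}=2(c_1c_2s_3+s_1s_2c_3)$, and cyclic permutations. Therefore
\begin{equation}\label{W}
\begin{aligned}
W&=4-\cF_{123}^2+\cF_{12\bar3}^2+\cF_{23\bar1}^2+\cF_{31\bar2}^2\\
&=4+2\prod_i\cosh2x_i+2\prod_i\sinh2x_i-2\sum_i\cosh2x_i=16\det X+O(|X|^4)\ ,
\end{aligned}
\end{equation}
where $|X|^2=\sum X_{ij}^2$. The action reduces to
\begin{equation}\label{L}
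L=e^{-2\Phi}\left(-4\Phi'^2+K-W\right).
\end{equation}
For $x_1=x_2$, this is the Lagrangian of~\cite{CK}, whose couplings are $2\pi\phi=\tanh x_3$ and $2\pi^2|\chi|^2=\tanh^2x_1$.

The components $\cR_{i\bar j}$ are variational derivatives of the action, and are constant on the sphere. Their vanishing is thus equivalent to the $X$ equation of \eqref{L}. For diagonal $X$, the components $\cR_{i\bar0}$ and $\cR_{0\bar j}$ vanish by symmetry under rotations by $\pi$. Hence diagonal solutions of \eqref{L} that obey the constraint $4\Phi'^2=K+W$ solve all of \eqref{eom}.

From \eqref{zeta} we have $\zeta_I=0$ and $\zeta_0=-\zeta_{\bar0}=e^n(\dot n-\dot f)$. On configurations with $f=n$, that is $n=2\Phi$, the gauge fixing terms vanish. The $X$ and $n$ components of \eqref{wave} are then $\cR_{i\bar j}=0$ and $\cR_{0\bar0}=0$, or
\begin{equation}\label{zero}
\nabla_t\dot X=-\tfrac12e^{-2n}\,\mathrm{grad}\,W\ ,\qquad \ddot n=-\dot n^2+e^{-2n}K\ ,
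\end{equation}
with the connection and gradient of the coset. These equations conserve $4\Phi'^2-K-W$.

One solution will be of special importance. It has $X=\tilde\phi\,\mathbf 1$, and leaves the static background in the infinite past, towards negative $\tilde\phi$. With $z=-\tilde\phi$ and $y=2\Phi'$, we have $y'=3z'^2=y^2-W$, so
\begin{equation}\label{univ}
\frac{dy}{dz}=\sqrt{3(y^2-W)}\ ,\quad y(0)=0\ ,\qquad -W=\tfrac12e^{2z}(1-e^{-2z})^3(3+e^{-2z})\ .
\end{equation}
Since $W\le0$, the square root is globally Lipschitz in $y$. There is thus a unique solution, defined for all $z\ge0$. We normalize it by $\Phi\to0$ in the past, where $z\sim3/(4\tau^2)$, and call it the \emph{limiting solution}. It never reaches $\tilde\phi=0$, so it is not in the family described in~\cite{CK}.

At large $z$, $y$ grows at least as fast as $e^{\sqrt3z}$, while $-W\le2e^{2z}$. Hence $z'/y\to1/\sqrt3$, and $z$ diverges at finite $\tau$. The spacetime fields follow from $\cD_i=\cosh\tilde\phi\,D_i+\sinh\tilde\phi\,D_{\bar i}$. At a distance $\psi$ from the identity, the frames $D_i$ and $D_{\bar i}$ differ by a rotation by $2\psi$ about the radial direction. This gives\footnote{The spatial metric is that of the $\lambda$-model~\cite{Sfetsos,ASS}, with $\lambda=-\tanh\tilde\phi$. Its linearization differs from eq.~(2.11) of~\cite{CK} by the sign of $\tilde\phi$. As $\tilde\phi\to-\infty$, the two-spheres shrink and the $\psi$ direction grows.}
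\begin{equation}\label{uplift}
\begin{gathered}
ds^2=-d\tau^2+e^{2z}d\psi^2+\frac{\sin^2\psi}{\Xi}\,d\Omega_2^2\ ,\qquad e^{2\varphi}=\frac{e^{2\Phi+z}}{\Xi}\ ,\\
\Xi=e^{-2z}\cos^2\psi+e^{2z}\sin^2\psi\ .
\end{gathered}
\end{equation}
The expansion of the slices is $\theta=z'-\Xi'/\Xi\ge-z'$, and $2\varphi'=y+\theta$. Consequently
\begin{equation}\label{hlarge}
h\equiv3\varphi'-\theta=\tfrac32y+\tfrac12\theta\ \ge\ \tfrac32y-\tfrac12z'\ \longrightarrow\ \infty
\end{equation}
as $z\to\infty$, uniformly on the sphere.

We next show that the limiting solution is the only one of its kind in the space of all nine couplings. Suppose that $(X,n)$ solves \eqref{zero} for $t\le0$, that $r=|X|>0$, and that for some positive constants $c,C$,
\begin{equation}\label{ancient}
cr^{3/2}\le\dot r\le|\dot X|\le Cr^{3/2}\ ,\qquad -\det X\ge cr^3\ ,\qquad |n|+|\dot n|\le Cr\ .
\end{equation}
We claim that $(X,n)$ is the limiting solution, up to a rotation and a time translation. Note that $r=O(t^{-2})$ as $t\to-\infty$, so we may restrict to times at which $r$ is small.

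The $SO(3)\times SO(3)$ charges and the quantity $4\Phi'^2-K-W$ are conserved and tend to zero in the past, so they vanish. Thus $\dot X$ is orthogonal to the group orbit through $X$. The tangent space of the orbit is the image of $\mathrm{ad}_u$, which is preserved by $\sinh(\mathrm{ad}_u)/\mathrm{ad}_u$. Orthogonality therefore holds in the flat metric as well, and says that $X^T\dot X$ and $X\dot X^T$ are symmetric. Such a pair of matrices has a simultaneous singular value decomposition. After a constant rotation, $X$ and $\dot X$ are diagonal at one time, and hence at all times.

The bound on the determinant shows that each $|x_i|$ is comparable to $r$. After flipping a pair of signs if necessary, all $x_i$ are negative. Then $\ddot x_3=-8x_1x_2(1+O(r))<0$, and $\dot x_3\to0$ in the past, so $\omega^2\equiv-8x_3$ is increasing. Since $W$ is symmetric in the $x_i$, the difference $\xi=x_1-x_2$ obeys
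\begin{equation}
\ddot\xi=-\omega^2(1+O(r))\,\xi\ .
\end{equation}
It follows that $Q=\xi^2+\dot\xi^2/\omega^2$ satisfies $\dot Q\le Cr^{3/2}Q$. But $r^{3/2}$ is integrable, and $Q=O(r^2)\to0$ in the past. Hence $Q=0$ and $x_1=x_2$. In the same way $x_2=x_3$, and the claim follows from the uniqueness of the solution of \eqref{univ}.

\section{Inhomogeneous cosmology}\label{sec:inh}

Consider any sequence of initial data $q_\epsilon$, with $\epsilon\to0$, such that
\begin{equation}\label{hyp}
\|q_\epsilon\|\le C_0\,\epsilon\ ,\qquad -\frac1{2\epsilon}\Big[(\dot g+\dot b)(D_i,D_{\bar j})\Big]_\av\longrightarrow v_{ij}\ .
\end{equation}
The constant $C_0$ is arbitrary, so the zero modes need not dominate the perturbation. Appendix~\ref{app:gauge} constructs such data with general higher harmonics. Each $q_\epsilon$ has a maximal globally hyperbolic development~\cite{CBG} (see~\cite{Schiller} for the NS-NS fields). Let $\ell_+$ be the supremum of the $G_E$ lengths of future directed timelike curves in it that start at $t=0$. Our main result is the following.

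\begin{quote}\itshape
If $T(v)<\infty$, then $\ell_+$ is finite for small $\epsilon$, and
\begin{equation}\label{life}
\lim_{\epsilon\to0}\ \epsilon^{1/3}\ell_+=T(v)\ .
\end{equation}
After suitable time translations and $SO(4)$ rotations, the fields converge in $C^2$ to the limiting solution, on every compact time interval of the latter.
\end{quote}

Time reversal gives the same statement for the past, with $\ell_-$ and $T(-v)$. Since the sequence is arbitrary, the required smallness of $\epsilon$ is uniform for fixed $C_0$ and for $v$ in a compact subset of $\{T<\infty\}$. The result therefore covers an open set of initial data.

The proof has five steps. The letter $C$ denotes constants that depend only on $C_0$ and $v$. We use the standard local existence, continuation and continuous dependence theorems for quasilinear wave equations~\cite{HKM}.

\paragraph{The higher harmonics.}
Write $w=w_\av(t)+w_\perp$, and define
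\begin{equation}
\begin{gathered}
\nu_0=\|w_\perp\|_{H^5}+\|\dot w_\perp\|_{H^4}\ ,\qquad \nu=\nu_0+|\cA_\av|+|n_\av-f_\av|\ ,\\
m=\nu+|X_\av|+|n_\av|+|\dot w_\av|\ .
\end{gathered}
\end{equation}
Thus $m$ measures the distance from the static solution, and $\nu$ the distance from the configurations of section~\ref{sec:zero}. The solution continues, and the estimates of this step hold, as long as $m$ is below a fixed small number.

Since $N$ vanishes to second order and has no explicit dependence on position,
\begin{equation}\label{Ndiff}
\|N(u,\dot w,D_Iw)-N(u_\av,\dot w_\av,0)\|_{H^4}\le Cm\nu_0\ .
\end{equation}
The average of \eqref{wave} is therefore
\begin{equation}\label{avg}
\ddot w_\av=N(u_\av,\dot w_\av,0)+O(m\nu_0)\ .
\end{equation}
Subtracting this from \eqref{wave}, we find that $(\partial_t^2-\Delta-a^{IJ}D_ID_J-a^ID_I\partial_t)w_\perp$ has $H^4$ norm at most $Cm\nu_0$. There is no source that involves the zero modes alone.

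Let $w_\alpha$ run over the derivatives of $w_\perp$ along at most four of the $D_i$, which commute with $\Delta$, and set
\begin{equation}
\mathcal H=\sum_\alpha\int_{\mathbb S^3}\left(|\dot w_\alpha|^2+|\nabla w_\alpha|^2+a^{IJ}D_Iw_\alpha\cdot D_Jw_\alpha\right).
\end{equation}
By the Poincar\'e inequality, $\mathcal H$ is comparable to $\nu_0^2$. After an integration by parts, every term of $\dot{\mathcal H}$ contains the source, a first derivative of $a^{IJ}$ or $a^I$, or a commutator with the terms in which these coefficients appear. The coefficients are $O(m)$ in $H^5$, and their time derivatives are $O(m)$ in $H^4$. Hence $|\dot{\mathcal H}|\le Cm\mathcal H$.

The rest of $\nu$ is controlled by \eqref{gauge}. The expressions there are linear in the first derivatives of $w$, with coefficients that depend only on $u$. Their averages thus equal their values on $w_\av$, up to $O(m\nu_0)$. On fields that depend only on $t$, the reflection $E_I\to-E_I$ shows that the first expression is odd in $\cA$ and the second is even. So on such fields
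\begin{equation}
\begin{aligned}
\langle\zeta,E_I\rangle&=\pm\dot\cA_I+O(|u||\dot\cA|+|\cA||\dot w|)\ ,\\
\langle\zeta,E_{\bar0}-E_0\rangle&=2e^{2n}(\dot f-\dot n)+O(|\cA||\dot w|)\ .
\end{aligned}
\end{equation}
Combining this with the energy estimate and Gronwall's inequality gives
\begin{equation}\label{gron}
|\dot\cA_\av|+|\dot n_\av-\dot f_\av|\le Cm\nu\ ,\qquad \nu(t)\le C\epsilon\,\exp\Big(C\int_0^tm\,dt\Big)\ .
\end{equation}

From now on $X$ and $n$ stand for their averages. By \eqref{gron}, setting $\cA=\dot\cA=0$ and $\dot f=\dot n$ in \eqref{avg} costs $O(m\nu)$. Thus $X$ and $n$ obey \eqref{zero} up to errors $O(m\nu)$. Using \eqref{W},
\begin{equation}\label{approx}
\begin{aligned}
\ddot X&=-8\cof X+O\big(|X|^3+|n||X|^2+|X||\dot X|^2+m\nu\big)\ ,\\
\ddot n&=O\big(|\dot X|^2+\dot n^2+m\nu\big)\ .
\end{aligned}
\end{equation}

\paragraph{The slow stage.}
Initially $m\le C\epsilon$ and $\dot X=\epsilon v+o(\epsilon)$. Fix $s_1<T(v)$ and put $t_1=s_1\epsilon^{-1/3}$. Suppose that $|\dot X|+|\dot n|+\nu\le M\epsilon$ on an initial part of $[0,t_1]$, where $M$ is large and may depend on $s_1$. On this interval $m=O(\epsilon^{2/3})$, so $\int m\,dt=O(\epsilon^{1/3})$, and both error terms in \eqref{approx} are $O(\epsilon^{5/3})$. For small $\epsilon$ it follows that
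\begin{equation}\label{slow}
\nu+|\dot n|\le C\epsilon\ ,\qquad |n|\le C\epsilon^{2/3}\ ,
\end{equation}
with $C$ independent of $M$ and $s_1$. Also, $\epsilon^{-2/3}X(\epsilon^{-1/3}s)$ obeys \eqref{ode}, with errors in the equation and in the initial data that tend to zero. It therefore converges to $Y(s)$ in $C^1$. For $M$ large enough, these bounds improve on the one assumed. By continuity they hold on all of $[0,t_1]$.

\paragraph{The runaway stage.}
In appendix~\ref{app:ode} we show that near $s=T(v)$ the norm $\rho=|Y|$ increases to infinity, with
\begin{equation}\label{kappa}
(d\rho/ds)^2>\kappa\rho^3
\end{equation}
for some $\kappa>0$ that depends only on $v$. Choose $s_1$ so that $\Lambda=\rho(s_1)$ is large. Let $r=|X|$, and let $\mathcal I=|\dot X|^2+16\det X$, which is conserved by \eqref{ode}. At $t_1$, for small $\epsilon$, we have $r=(\Lambda+o(1))\epsilon^{2/3}$, $\dot r\ge\sqrt\kappa\,r^{3/2}$ and $|\mathcal I|\le C\epsilon^2$.

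We follow the solution until $r$ reaches a small number $\delta$, independent of $\epsilon$. Assume that on an interval starting at $t_1$ we have $r\le\delta$ and
\begin{equation}\label{boot}
\dot r\ge\tfrac12\sqrt\kappa\,r^{3/2}\ ,\qquad |\mathcal I|\le r^3\ ,\qquad \nu+|\dot n|\le r^{3/2}\ ,\qquad |n|\le r\ .
\end{equation}
These inequalities are strict at $t_1$ if $\Lambda$ is large. They imply $|\dot X|\le Cr^{3/2}$ and $m\le Cr$, as well as
\begin{equation}\label{ints}
t-t_1\le C\Lambda^{-1/2}\epsilon^{-1/3}\ ,\qquad \int_{t_1}^tr^p\,dt\le Cr^{p-1/2}\quad(p\ge1)\ .
\end{equation}
In particular $\int_{t_1}^t m\,dt\le C\delta^{1/2}$, even though the interval is long. By \eqref{gron}, $\nu$ remains of order $\epsilon$. The errors in \eqref{approx} are $O(r^{5/2})$, so $\dot{\mathcal I}=O(r^4)$. Integrating with the help of \eqref{slow} and \eqref{ints},
\begin{equation}\label{improved}
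\nu\le C\epsilon\ ,\quad |\dot n|\le C(\epsilon+r^2)\ ,\quad |n|\le C(\epsilon^{2/3}+r^{3/2})\ ,\quad |\mathcal I|\le C(\epsilon^2+r^{7/2})\ .
\end{equation}
Since $X\cdot\cof X=3\det X$ and $|\dot X|\ge\dot r$, we also have
\begin{equation}
r\ddot r=|\dot X|^2-\dot r^2+X\cdot\ddot X\ \ge\ \tfrac32(\dot r^2-\mathcal I)-Cr^{7/2}\ .
\end{equation}
Therefore
\begin{equation}\label{virial}
\frac d{dr}\frac{\dot r^2}{r^3}\ge-C\left(\frac{\epsilon^2}{r^4}+\frac1{r^{1/2}}\right),\qquad\text{so}\qquad \frac{\dot r^2}{r^3}\ge\kappa-C(\Lambda^{-3}+\delta^{1/2})\ .
\end{equation}
Now $\epsilon^{2/3}\le2r/\Lambda$. Hence, for small $\delta$ and all large $\Lambda$, equations \eqref{improved} and \eqref{virial} strictly improve every inequality in \eqref{boot}. The solution thus continues until the first time $t_\epsilon$ at which $r=\delta$. We can take $\Lambda\to\infty$, that is $s_1\to T(v)$, in \eqref{ints}. This gives
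\begin{equation}\label{teps}
\epsilon^{1/3}t_\epsilon\to T(v)\ ,\qquad \int_0^{t_\epsilon}m\,dt\le C\ .
\end{equation}

\paragraph{The limit $\epsilon\to0$.}
Translate time so that $t_\epsilon$ becomes the origin. The duration of the runaway stage diverges, because $\dot r\le Cr^{3/2}$ and $r(t_1)\to0$. By the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence along which $(X,n)$ converges in $C^1$ on compact subsets of $t\le0$. Since $\nu\to0$, the limit solves \eqref{zero}. It obeys \eqref{boot}, and \eqref{improved} with $\epsilon=0$. For small $\delta$ these imply \eqref{ancient}, since $-16\det X=|\dot X|^2-\mathcal I$.

By section~\ref{sec:zero}, the limit is a rotation of the limiting solution. After $\epsilon$-dependent rotations, the full data $(w,\dot w)$ at $t_\epsilon$ therefore converge in $H^5\times H^4$ to those of the limiting solution at $r=\delta$. The system \eqref{red} is regular and hyperbolic along this solution, for all finite $z$. Continuous dependence on the data then gives the convergence on compact time intervals that we claimed.

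\paragraph{The singularity.}
By \eqref{hlarge}, the limiting solution has a slice on which $h>5$. Thus, for small $\epsilon$, the perturbed solution has a compact Cauchy surface $\Sigma$, a fixed time after $t_\epsilon$, on which $h>4$ and $|\varphi|\le C$. We now show that
\begin{equation}\label{crit}
h>\sqrt{48/5}\quad\text{on a compact Cauchy surface}
\end{equation}
forces a singularity in any solution of \eqref{eom}.

Transforming \eqref{eom} to the Einstein frame gives
\begin{equation}
R^E_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+\tfrac12(\star H)_\mu(\star H)_\nu+2e^{2\varphi}(G_E)_{\mu\nu}\ ,
\end{equation}
where $\star$ is the Hodge dual of $G$. The last term violates the strong energy condition, by an amount that grows with $\varphi$. Follow a geodesic of $G_E$ normal to $\Sigma$, with proper time $l$. Let $\Theta$ be minus the expansion of the normal congruence. On $\Sigma$ we have $h=e^{-\varphi}\Theta$, and we use this to define $h$ along the geodesic. The Raychaudhuri equation gives
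\begin{equation}\label{ray}
\frac{d\Theta}{dl}\ge\frac{\Theta^2}3+2\Big(\frac{d\varphi}{dl}\Big)^2-\frac{2\Theta^2}{h^2}\ .
\end{equation}
Completing the square in $d\varphi/dl$,
\begin{equation}
e^\varphi\frac{dh}{dl}=\frac{d\Theta}{dl}-\Theta\frac{d\varphi}{dl}\ge\Theta^2\left(\frac5{24}-\frac2{h^2}\right).
\end{equation}
So the inequality \eqref{crit} persists along the geodesic, whatever the dilaton does. Then \eqref{ray} gives $d\Theta/dl\ge\Theta^2/8$, and the geodesic cannot remain free of focal points for longer than $l_*=8/\min_\Sigma\Theta$. Every point to the future of $\Sigma$ is joined to it by a longest timelike curve, which is a normal geodesic with no focal point in its interior~\cite{HE}. Hence no future directed timelike curve from $\Sigma$ is longer than $l_*$.

In our case $l_*\le C$. The region between $t_\epsilon$ and $\Sigma$ also contributes a bounded length. For $0\le t\le t_\epsilon$, both the lapse of $G_E$ and the norm of $\partial_t$ are $1+O(m)$. Thus $\ell_+=t_\epsilon+O(1)$, and \eqref{life} follows from \eqref{teps}. This completes the proof.

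\medskip
In summary, the perturbed universe stays close to the static one for a time of order $\epsilon^{-1/3}$. During this time the current-current couplings grow and align with the Thirring direction, while $w_\perp$ remains of order $\epsilon$. The collapse then takes a time of order one. When $v$ is itself in the Thirring direction, appendix~\ref{app:ode} gives the total lifetime in closed form. Restoring units,
\begin{equation}\label{thirringlife}
\ell_++\ell_-\ \sim\ \Big(\frac3{16}\Big)^{1/3}\frac{\Gamma(\frac13)\Gamma(\frac16)}{\sqrt\pi}\left(\frac{k\alpha'}{|\dot{\tilde\phi}(0)|}\right)^{1/3}.
\end{equation}
This is the asymptotic form of the growth of the lifetime at small velocity, which was observed numerically in~\cite{CK}.

\section{Discussion}

We have shown that the singularities of~\cite{CK} occur for open sets of small perturbations of \eqref{bg}, with no symmetry. The Thirring ansatz is singled out by the dynamics, since all of these perturbations approach the same solution \eqref{uplift}. The result also answers, for these perturbations, a question raised in~\cite{CK} about the coupling to the radius. The radius mode is part of $w_\perp$, and is amplified by at most a bounded factor while the couplings grow to order one.

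Some condition on $v$ is necessary. The $SO(4)$ invariant perturbations of~\cite{BOP,CK} have $v=0$, and in one direction of time they relax to the static sphere. For $v$ of rank one, which is the exactly marginal $J^3\bar J^3$ direction, $T(\pm v)=\infty$ and our result does not apply. It would be interesting to know whether $T(v)$ is finite for almost every $v$. The only case left open is $\det v>0$ with $\sigma_3^2>\frac25\sigma_2^2$. A positive answer would extend the big-bang/big-crunch statement to almost all directions, with no further analysis of the field equations.

The condition \eqref{crit} is met while the curvature is of order $1/k\alpha'$, and the dilaton has changed by an amount of order one. At large $k$ and weak coupling, the slice $\Sigma$ therefore lies in the regime of validity of the EFT. In the string frame, our bound says that $\int e^{-\varphi}d\tau$ is finite along every future directed timelike curve. Each observer thus either has a finite future in the string metric, or sees an unbounded string coupling.

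The convergence to \eqref{uplift} holds on compact time intervals. It does not determine the structure of the singularity at fixed $\epsilon$, where the higher harmonics may eventually matter. Nor does it decide whether string theory resolves the singularity, as proposed in~\cite{CK}. It does suggest that the limiting solution, which has no free parameters other than $k$ and the string coupling, is a natural background in which to study that question.

\appendix

\section{The gauge condition and the constraints}\label{app:gauge}

Write $\zeta=Z+\lambda$, with $Z$ a vector and $\lambda$ a one-form, in the splitting in which the $\cE_a$ span the graph of $G$. The terms added to $\cR_{a\bar b}$ in \eqref{red} equal
\begin{equation}
\langle[\zeta,\cE_a],\cE_{\bar b}\rangle=\tfrac12(L_ZG-d\lambda+i_ZH)(\cD_a,\cD_{\bar b})\ .
\end{equation}
Thus \eqref{red} reads
\begin{equation}\label{red2}
\beta^G=-\tfrac12L_ZG\ ,\qquad \pm\beta^B=\tfrac12(d\lambda-i_ZH)\ ,\qquad \cR-4=-e^{2\varphi}\nabla_\mu(e^{-2\varphi}Z^\mu)\ .
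\end{equation}

At $t=0$ we have $n=\cA=0$, and $q$ determines $X$, $\dot X$, $f$ and $\dot\Phi=\dot f-\dot n/2$. We choose the seven remaining functions $\dot\cA$, $\dot n$ so that $\zeta_I=0$ and $\zeta_0=\zeta_{\bar0}$. These are linear algebraic equations. At $u=0$ the unknowns appear in them as $\pm\dot\cA_I$ and $\dot n$, so they have a solution of size $O(\|q\|)$. They say that $Z$ and the spatial components of $\lambda$ vanish at $t=0$.

Substituting \eqref{red2} into the constraints now gives $\dot Z=0$ and $(d\lambda)_{ti}=0$. Hence $Z$, $\nabla Z$ and $d\lambda$ all vanish at $t=0$. The gauge symmetries of \eqref{action} imply the identities
\begin{equation}
e^{2\varphi}\nabla^\mu(e^{-2\varphi}\beta^G_{\mu\nu})-\tfrac12\nabla_\nu\cR\propto H_\nu{}^{\alpha\beta}\beta^B_{\alpha\beta}\ ,\qquad \nabla^\mu(e^{-2\varphi}\beta^B_{\mu\nu})=0\ .
\end{equation}
When \eqref{red2} is inserted in the first, the terms $\nabla_\nu\nabla_\mu Z^\mu$ cancel. What remains is a wave equation for $Z$, with a source linear in $Z$, $\nabla Z$ and $d\lambda$. The second gives Maxwell's equations for $d\lambda$, with a source of the same type. This linear homogeneous hyperbolic system has zero data, so $Z=d\lambda=0$ everywhere. Therefore \eqref{eom} holds, and $\zeta=\lambda$ is exact, since $\mathbb S^3$ is simply connected.

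We also check that the constraints allow data of the form \eqref{hyp} with general harmonics. This is not automatic, because the Killing vectors of the background lead to second order conditions~\cite{Moncrief}. Write the $B$-field constraint as $d(e^{-2\varphi}\star_g\dot b)=0$. At linear order, varying $\dot b$ changes its left hand side by an arbitrary exact two-form. Varying $\dot g$ by $L_Vg_0$ at fixed $\dot\Phi$ changes the momentum constraint by any one-form orthogonal to the six Killing vectors. Varying $\varphi$ changes the Hamiltonian constraint by a multiple of $\Delta\varphi$.

These operators are elliptic. For any small solution $q$ of the linearized constraints, the implicit function theorem therefore solves all but seven of the constraints, by a correction of order $q^2$. The seven that remain are the averages of $\cR_{0\bar0}+\frac12(\cR-4)$, $\cR_{i\bar0}$ and $\cR_{0\bar j}$. They have no linear term, so they take the form $\mathcal Q(q)+O(q^3)=0$ with $\mathcal Q$ quadratic. On zero modes, \eqref{SV} gives, up to normalization,
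\begin{equation}
\mathcal Q=\big(4\dot\Phi^2-|\dot X|^2,\ X\dot X^T-\dot XX^T,\ X^T\dot X-\dot X^TX\big)\ .
\end{equation}
This vanishes at the point $q_1$ with $X=0$, $\dot X=v$, $2\dot\Phi=\pm|v|$. If the singular values of $v$ are distinct, its derivative with respect to $(\dot\Phi,X)$ is surjective there. Let $q_2$ be any sufficiently small smooth solution of the linearized constraints with no zero mode part. Dividing the seven equations by $\epsilon^2$ and using the implicit function theorem again, we obtain exact data $\epsilon(q_1+q_2+q_3)+O(\epsilon^2)$. Here $q_3$ only shifts the zero modes of $X$ and $\dot\Phi$, so these data satisfy \eqref{hyp}.

\section{Rolling down the cubic potential}\label{app:ode}

In this appendix a dot denotes $d/ds$. Equation \eqref{ode} conserves $|\dot Y|^2+16\det Y=|v|^2$. For $\rho=|Y|$, this gives
\begin{equation}
\rho\ddot\rho=|\dot Y|^2-\dot\rho^2-24\det Y\ \ge\ \tfrac32(\dot\rho^2-|v|^2)\ .
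\end{equation}
Thus $(\dot\rho^2-|v|^2)/\rho^3$ is non-decreasing while $\dot\rho>0$. If $\dot\rho>|v|$ at some time, then $\dot\rho^2\ge|v|^2+\kappa\rho^3$ afterwards, with $\kappa>0$, and the solution blows up. Conversely, if $\dot\rho\le|v|$ at all times, it does not. This proves \eqref{kappa}, and shows that the set $\{T<\infty\}$ is open. This set is a cone, since $T(av)=a^{-1/3}T(v)$ for $a>0$.

By a rotation we can take $Y=-\frac18\,\mathrm{diag}(p_1,p_2,p_3)$, with
\begin{equation}\label{xyz}
\ddot p_1=p_2p_3\ ,\quad \ddot p_2=p_3p_1\ ,\quad \ddot p_3=p_1p_2\ ,\qquad \dot p(0)=8(\sigma_1,\sigma_2,\pm\sigma_3)\ .
\end{equation}
The upper sign applies when $\det v\le0$. We assume $\sigma_2>0$.

Suppose that at some time all $p_i$ and $\dot p_i$ are non-negative, and $\dot p_1,\dot p_2>0$. Slightly later, all six are positive. Each $p_i$ is then bounded below by a solution of $\ddot p=p^2$ that starts at rest at a positive value, and so $T<\infty$. This applies at $s=0$ if $\det v\le0$. Since $\det(-v)=-\det v$, at least one of $T(\pm v)$ is finite.

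For the lower sign, rescale so that $\dot p(0)=(\sigma_1/\sigma_2,1,-c)$, where $c=\sigma_3/\sigma_2$, and assume $0<c^2\le2/5$. Let $P=-p_3$, and let $(0,s_0)$ be the maximal interval on which $P>0$ and $\dot p_2>0$. We will show that $\dot p_2(s_0)>0$. The equations
\begin{equation}
\ddot p_1-\ddot p_2=P\,(p_1-p_2)\ ,\qquad \ddot p_2-\ddot P=p_1\,(p_2-P)
\end{equation}
imply $p_1\ge p_2>P$ and $\dot p_1\ge\dot p_2$ on this interval. The three functions are positive and concave there, so they cannot blow up. Also $s_0<\infty$, since $\ddot P\le-p_2^2$ and $p_2$ increases. The derivative of $\dot Pp_2-P\dot p_2$ is $-p_1(p_2^2-P^2)<0$, so $P/p_2\le c$.

Define
\begin{equation}
J_2=\int_0^sp_1P=1-\dot p_2\ ,\qquad J_3=\int_0^sp_1p_2=c-\dot P\ ,\qquad \gamma=\frac1s\int_0^sJ_3\ .
\end{equation}
Then $J_2\le cJ_3$, so $p_2\ge s(1-c\gamma)$, while $P=s(c-\gamma)$. By concavity, $p_1p_2/s^2$ is non-increasing. Hence so is $J_3/s^3$, which gives $J_3/4\le\gamma<c$. Therefore
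\begin{equation}
\frac{dJ_2}{dJ_3}=\frac P{p_2}\le\frac{c-\gamma}{1-c\gamma}\le\frac{c-J_3/4}{1-cJ_3/4}\ ,
\end{equation}
and
\begin{equation}
J_2\le4\int_0^c\frac{c-x}{1-cx}\,dx=4\left(1+\frac{1-c^2}{c^2}\ln(1-c^2)\right)\le4-6\ln\frac53<1\ .
\end{equation}
We used the facts that the integral increases with $c$, and that $25/9>e$. Thus $\dot p_1\ge\dot p_2>0$ at $s_0$, and the interval ends with $p_3=0$ and $\dot p_3\ge0$. The previous argument now gives $T<\infty$. So both $T(\pm v)$ are finite in the region \eqref{cone}.

To bound the size of this region, take the entries of $v$ to be independent standard Gaussians, so that its direction is uniformly distributed. The density of the singular values is proportional to $e^{-|v|^2/2}\prod_{i<j}(\sigma_i^2-\sigma_j^2)$. At fixed $\sigma_1$ and $\sigma_2$, the density of $c\in[0,1]$ is $1-c^2$ times a decreasing function. The probability of \eqref{cone} is therefore at least
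\begin{equation}
\frac32\int_0^{\sqrt{2/5}}(1-c^2)\,dc=\frac{13}{10}\sqrt{\frac25}>0.82\ .
\end{equation}

Finally, for $v=\pm\mathbf 1$ we have $Y=x\mathbf 1$, with $\dot x^2=1-\frac{16}3x^3$. In terms of the Euler beta function,
\begin{equation}
\begin{aligned}
T(-\mathbf 1)&=\Big(\frac3{16}\Big)^{1/3}\int_0^\infty\frac{dx}{\sqrt{1+x^3}}=\frac13\Big(\frac3{16}\Big)^{1/3}B\big(\tfrac13,\tfrac16\big)\ ,\\
T(\mathbf 1)&=T(-\mathbf 1)+2\Big(\frac3{16}\Big)^{1/3}\int_0^1\frac{dx}{\sqrt{1-x^3}}=2\,T(-\mathbf 1)\ .
\end{aligned}
\end{equation}
Their sum gives \eqref{thirringlife}. Since $\{T<\infty\}$ is open, both $T(\pm v)$ are finite in a neighborhood of the Thirring direction.

\begin{thebibliography}{99}
\bibitem{CK} J.~Chu and D.~Kutasov, \emph{On cosmological singularities in string theory}, arXiv:2601.08905.
\bibitem{BOP} I.~Bakas, D.~Orlando and P.~M.~Petropoulos, \emph{Ricci flows and expansion in axion-dilaton cosmology}, hep-th/0610281.
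\bibitem{CLP} M.~Cveti\v c, H.~L\"u and C.~N.~Pope, \emph{Consistent Kaluza--Klein sphere reductions}, hep-th/0003286.
\bibitem{BPS} A.~Baguet, C.~N.~Pope and H.~Samtleben, \emph{Consistent Pauli reduction on group manifolds}, arXiv:1510.08926.
\bibitem{ASS} R.~Aliaj, K.~Sfetsos and K.~Siampos, \emph{Dynamically restoring conformal invariance in (integrable) $\sigma$-models}, arXiv:2205.09143.
\bibitem{BHL} R.~Blumenhagen, F.~Hassler and D.~L\"ust, \emph{Double field theory on group manifolds}, arXiv:1410.6374.
\bibitem{MS} E.~Malek and H.~Samtleben, \emph{Kaluza--Klein spectrometry for supergravity}, arXiv:1911.12640.
\bibitem{ZLW} C.-Y.~Zhang, Y.~Liu and B.~Wang, \emph{Long-lived nonlinear relaxation in strong-field gravity}, arXiv:2602.12101.
\bibitem{Woolgar} E.~Woolgar, \emph{Scalar-tensor gravitation and the Bakry--\'Emery--Ricci tensor}, arXiv:1302.1893.
\bibitem{GW} G.~J.~Galloway and E.~Woolgar, \emph{Cosmological singularities in Bakry--\'Emery spacetimes}, arXiv:1312.3410.
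\bibitem{FG} C.~J.~Fewster and G.~J.~Galloway, \emph{Singularity theorems from weakened energy conditions}, arXiv:1012.6038.
\bibitem{BFK} P.~J.~Brown, C.~J.~Fewster and E.-A.~Kontou, \emph{A singularity theorem for Einstein--Klein--Gordon theory}, arXiv:1803.11094.
\bibitem{SV} P.~\v Severa and F.~Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, arXiv:1810.07763.
\bibitem{DeTurck} D.~DeTurck, \emph{The Cauchy problem for Lorentz metrics with prescribed Ricci curvature}, Compositio Math.\ \textbf{48} (1983) 327.
\bibitem{Sfetsos} K.~Sfetsos, \emph{Integrable interpolations: from exact CFTs to non-Abelian T-duals}, arXiv:1312.4560.
\bibitem{CBG} Y.~Choquet-Bruhat and R.~Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Commun.\ Math.\ Phys.\ \textbf{14} (1969) 329.
\bibitem{Schiller} O.~Schiller, \emph{The initial value problem for the generalised Einstein equations}, arXiv:2601.05041.
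\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato and J.~E.~Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch.\ Rational Mech.\ Anal.\ \textbf{63} (1977) 273.
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press (1973).
\bibitem{Moncrief} V.~Moncrief, \emph{Space-time symmetries and linearization stability of the Einstein equations. II}, J.\ Math.\ Phys.\ \textbf{17} (1976) 1893.
\end{thebibliography}

\end{document}
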